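\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Exs}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\El}{\mathcal{E}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\GW}{\mathscr{G}}
\newcommand{\KW}{\mathscr{W}}
\newcommand{\KS}{\mathscr{S}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\ts}{\theta^*}
\newcommand{\that}{\widehat{\theta}}
\newcommand{\lhat}{\widehat{\lambda}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\nm}[1]{\|#1\|_2}
\newcommand{\en}[1]{\|#1\|_{\El}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\diag}{diag}
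\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\begin{center}
{\bf\LARGE Gauss Meets Kolmogorov:\\[4pt]
Sharp Localized Complexity for All Ellipses}

\vspace*{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $K$ be the intersection of an ellipse with a Euclidean ball centered at
one of its points, translated so that this point is the origin. We prove
that the Gaussian width of $K$ lies between $1/\sqrt{2\pi}$ and $\sqrt2$
times the $\ell_2$-norm of the sequence of Kolmogorov widths of $K$, and that
both constants are optimal. The ellipse, the point and the radius are
arbitrary. This removes the regularity assumption and the boundary
restrictions from the bounds of Wei, Fang and Wainwright. We also compute the
Gaussian width up to an additive error of twice the radius. For least
squares over an ellipse, we determine the risk at every point and noise level
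up to universal constants, with the exact leading constant when the effective
dimension is large, and we identify the ellipses for which least squares is
minimax rate-optimal.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The error of a constrained estimator usually depends on the size of the
constraint set near the true parameter. Localized Gaussian widths measure this
size. They give upper bounds throughout empirical process
theory~\cite{BBM05}, and for least squares over a convex set they also give
lower bounds~\cite{Cha14}. There are general representations of the Gaussian
width, including the recent decompositions of Pathak and
Zhivotovskiy~\cite{PZ26}, but evaluating them on a given localized set remains
a separate task.

This paper concerns ellipses. At the center of an ellipse, the order of the
localized width goes back to Mendelson~\cite{Men02}. Wei, Fang and
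Wainwright~\cite{WFW20}, building on work on testing~\cite{WW17}, considered
a general point $\ts$. They defined a critical dimension $k_*$ through
localized Kolmogorov widths and compared the Gaussian width at scale $\delta$
with $\delta\sqrt{k_*}$. Their upper bound has this order under a regularity
assumption. Their lower bound loses a factor that vanishes as $\ts$ approaches
the boundary, and it holds on a range of $\delta$ that shrinks at the same
time. They suggested that the restriction near the boundary might be removable.

We show that it is removable, and that the regularity assumption is not needed
either, once the single number $k_*$ is replaced by the whole sequence of
Kolmogorov widths. The resulting two-sided inequality has no hypotheses, and we
find its best constants.

Our results also bear on two lines of work on least squares. The first seeks
instance-specific rates. The closest result is due to Shang~\cite{Sha26}, who
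compares least squares over an $\ell_q$ ellipsoid with an estimator having a
deterministic penalty. He obtains the risk up to constant factors, provided
that the rate exceeds a sufficiently large multiple of the noise variance. For
$q=2$ we remove this proviso and find the leading constant. The second line
concerns worst-case risk. Zhang~\cite{Zha13} gave an ellipse on which least
squares is suboptimal. Prasadan and Neykov~\cite{PN24} gave variational
characterizations for general convex sets and a necessary condition for
optimality on ellipses. We give a condition on the semi-axes that is both
necessary and sufficient.

\subsection{Some motivating examples}

Fix $\mu_1\ge\dots\ge\mu_d>0$, and define
\[
\en{\theta}^2:=\sum_{j=1}^d\frac{\theta_j^2}{\mu_j},
\qquad
\El:=\{\theta\in\R^d \mid \en{\theta}\le1\}.
\]
(Coordinates with $\mu_j=0$ can simply be deleted.) In the ellipse estimation
problem, we wish to recover $\ts\in\El$ from
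\begin{equation}\label{eq:model}
y=\ts+\sigma w,\qquad w\sim\mathcal N(0,I_d).
\end{equation}
The following two situations fall outside the two-sided bounds
of~\cite{WFW20}.

\begin{example}[Boundary points]\label{ex:boundary}
In kernel regression with a constraint on the Hilbert norm, the $\mu_j$ are
kernel eigenvalues. If the constraint radius equals the norm of the target,
then $\en{\ts}=1$. The constraint should be most useful in this case, but the
lower bound of~\cite{WFW20} is zero.
\end{example}

\begin{example}[Many short axes]\label{ex:spike}
Let $\mu_1\ge2$ and $\mu_2=\dots=\mu_d=1$, as in linear prediction with one
dominant design direction. At the center and at scales $\delta\ge2$, one
direction suffices to approximate the localized set to accuracy $\delta/2$.
Nevertheless its Gaussian width is at least of order $\sqrt d$. No single
Kolmogorov width accounts for this.
\end{example}

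\subsection{Organization}

Section~\ref{sec:background} recalls the two notions of width and some Gaussian
inequalities. Section~\ref{sec:main} states the main results, and
Section~\ref{sec:estimation} treats estimation. The main results are proved in
Section~\ref{sec:proofs}, and the results on estimation in the appendices.
Unless we say otherwise, $\lesssim$ and $\asymp$ hide universal constants.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}\label{sec:background}

\subsection{Gaussian width}

For a compact set $S\subset\R^d$, write $h_S(v):=\max_{z\in S}\ip{z}{v}$. The
\emph{Gaussian width} of $S$ is $\GW(S):=\Exs\,h_S(w)$. It is invariant under
translations. If $S$ is an ellipse with semi-axes $\beta_j$, then
\begin{equation}\label{eq:ellwidth}
\GW(S)=\Exs\Big(\sum_j\beta_j^2w_j^2\Big)^{1/2}\le\Big(\sum_j\beta_j^2\Big)^{1/2}.
\end{equation}
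We use the following published facts. Here $g\sim\mathcal N(0,1)$.
\begin{enumerate}[(G1)]
\item If $F$ is $1$-Lipschitz, then $\operatorname{var}F(w)\le1$ (the
Poincar\'e inequality). If also $\Prob[F(w)\le0]\ge\Prob[g\le-t_0]$, then
$\Prob[F(w)>t]\le\Prob[g+t_0>t]$ for all $t\ge0$ (the isoperimetric
inequality~\cite{Bor75}).
\item If $F$ is convex and $F(w)$ is integrable, then
$\Prob[F(w)\le\Exs F(w)]\ge1/2$; see~\cite{Kwa94}.
\item If $C_1,C_2$ are ellipses centered at the origin, then
$\Prob[w\in C_1\cap C_2]\ge\Prob[w\in C_1]\,\Prob[w\in C_2]$;
see~\cite{SSZ98}, or~\cite{Roy14} for all symmetric convex sets.
\end{enumerate}

\subsection{Kolmogorov width}

For $0\le k\le d$, the \emph{Kolmogorov $k$-width} of $S$ is
$\KW_k(S):=\min_{\Pi}\max_{z\in S}\nm{z-\Pi z}$, where $\Pi$ ranges over
orthogonal projections of rank $k$; see~\cite{Pin85}. Passing to the kernel of
$\Pi$ gives, for $k<d$,
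\begin{equation}\label{eq:dual}
\KW_k(S)=\min_{\dim L=d-k}\;\max_{n\in L\setminus\{0\}}\frac{h_S(n)}{\nm{n}},
\end{equation}
where $L$ ranges over linear subspaces. These widths are not invariant under
translations.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}\label{sec:main}

\subsection{Localized Gaussian width}

Let $\Ball(\delta)$ be the Euclidean ball of radius $\delta$ about the origin.
For $\ts\in\El$ and $\delta>0$, set
\[
K=K(\ts,\delta):=(\El-\ts)\cap\Ball(\delta),
\qquad
\KS(K):=\Big(\sum_{k=0}^{d-1}\KW_k(K)^2\Big)^{1/2}.
\]
The \emph{localized Gaussian width} is $\GW(K)$.

\begin{theorem}\label{thm:main}
For every ellipse $\El$, every $\ts\in\El$ and every $\delta>0$,
\begin{equation}\label{eq:main}
\frac{1}{\sqrt{2\pi}}\;\KS(K)\;\le\;\GW(K)\;\le\;\sqrt2\;\KS(K).
\end{equation}
Neither constant can be improved.
\end{theorem}
\noindent See Section~\ref{sec:pfmain} for the proof.

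All the widths in $\KS(K)$ depend on $\ts$, up to constants, through one
scalar. Define the \emph{clearance} $\rho=\rho(\ts,\delta)\in(0,1]$ by
\begin{equation}\label{eq:rho}
\rho^2:=1-\min_{\nm{x-\ts}\le\delta}\en{x}^2 .
\end{equation}
It records how deep inside the ellipse one can get by moving a distance at most
$\delta$ from $\ts$. It is positive even when $\ts$ is on the boundary.

\begin{proposition}\label{prop:kol}
For $k=0,\dots,d-1$,
\[
\frac1{\sqrt2}\min\big\{\delta,\rho\sqrt{\mu_{k+1}}\big\}
\;\le\;\KW_k(K)\;\le\;\min\big\{\delta,2\rho\sqrt{\mu_{k+1}}\big\}.
\]
\end{proposition}
\noindent See Section~\ref{sec:pfkol} for the proof. Combined with
Theorem~\ref{thm:main}, it gives
\begin{equation}\label{eq:explicit}
\GW(K)^2\;\asymp\;\sum_{j=1}^d\min\{\delta^2,\rho^2\mu_j\}.
\end{equation}
For $\ts=0$ we have $\rho=1$, and this is the formula of~\cite{Men02}.

\begin{example}[Width at a vertex]
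Continuing Example~\ref{ex:boundary}, let $\ts=\sqrt{\mu_s}\,e_s$ and
$\delta\le\sqrt{\mu_s}$. The minimizer in~\eqref{eq:rho} is
$(\sqrt{\mu_s}-\delta)e_s$, so that $\rho^2\asymp\delta/\sqrt{\mu_s}$. Hence,
for every ellipse,
\[
\GW(K)^2\asymp\sum_{j=1}^d\min\big\{\delta^2,\;\delta\mu_j/\sqrt{\mu_s}\big\}.
\]
\end{example}

\subsection{The leading constant}

The ratio $\GW(K)/\KS(K)$ need not converge when the effective dimension grows.
It approaches $1$ for high-dimensional balls and $\sqrt2$ for the sets in
Section~\ref{sec:sharp}. To capture the leading constant, define for
$\lambda\ge0$
\begin{equation}\label{eq:rN}
r(\lambda):=\delta^2+\lambda-\sum_{j=1}^d\frac{\lambda(\ts_j)^2}{\mu_j+\lambda},
\qquad
N(\lambda):=\sum_{j=1}^d\frac{\mu_j}{\mu_j+\lambda},
\qquad
\VV:=\inf_{\lambda\ge0}\sqrt{r(\lambda)N(\lambda)}.
\end{equation}
Note that $r(\lambda)\ge\delta^2$, because $\en{\ts}\le1$.

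\begin{theorem}\label{thm:exact}
For every ellipse $\El$, every $\ts\in\El$ and every $\delta>0$,
\[
\VV-2\min\{\delta,\sqrt{\mu_1}\}\;\le\;\GW(K)\;\le\;\VV .
\]
\end{theorem}
\noindent See Section~\ref{sec:pfexact} for the proof. In particular,
$\GW(K)/\VV\to1$ along any sequence of problems for which the effective
dimension $\GW(K)^2/\delta^2$ tends to infinity.

\subsection{Some consequences}

For a fixed $\eta\in(0,0.1)$, the critical dimension of~\cite{WFW20} is
\[
k_*:=\min\Big\{k\ge1 \;\Big|\;
\KW_k\big(K(\ts,(1-\eta)\delta)\big)\le\tfrac{9}{10}\delta\Big\}.
\]
Theorem~2 in the arXiv version of that paper states that
$\GW(K)\gtrsim\delta\,(1-\en{\ts}^2)^{1/2}\sqrt{k_*}$, for $\delta$ below both
$\sqrt{\mu_1}$ and a threshold depending on $\ts$.

\begin{corollary}\label{cor:crit}
For every $\ts\in\El$ and every $\delta\in(0,\sqrt{\mu_1}]$,
\[
\GW(K)\ge\frac{9}{10\sqrt{2\pi}}\,\delta\sqrt{k_*}
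\qquad\text{and}\qquad
\GW(K)^2\asymp\delta^2k_*+\sum_{k\ge k_*}\KW_k(K)^2 .
\]
Thus $\GW(K)\asymp\delta\sqrt{k_*}$ if and only if
$\sum_{k\ge k_*}\KW_k(K)^2\lesssim\delta^2k_*$.
\end{corollary}

\begin{proof}
One of the points $\pm\sqrt{\mu_1}e_1$ is at distance at least $\sqrt{\mu_1}$
from $\ts$, so $\KW_0(K)=\delta$ by convexity. For $1\le k<k_*$, monotonicity
under inclusion gives $\frac9{10}\delta<\KW_k(K)\le\delta$. Now apply
Theorem~\ref{thm:main}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Consequences for estimation}\label{sec:estimation}

In the model~\eqref{eq:model}, the least squares estimator (LSE) $\that$ is the
Euclidean projection of $y$ onto $\El$. Write
$R(\ts):=\Exs\nm{\that-\ts}^2$. Our bounds on $\GW(K)$ can be inserted into
Chatterjee's variational formula~\cite{Cha14}, but that formula does not
resolve risks below $\sigma^2$. We therefore work directly with the ridge maps
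\[
T_\lambda:=\diag\Big(\frac{\mu_j}{\mu_j+\lambda}\Big)_{j=1}^d,
\]
which also drive the proof of Theorem~\ref{thm:exact}. Let $\lambda_*$ be the
smallest $\lambda\ge0$ for which
\begin{equation}\label{eq:calib}
\Exs\en{T_\lambda y}^2
=\sum_{j=1}^d\frac{\mu_j\big((\ts_j)^2+\sigma^2\big)}{(\mu_j+\lambda)^2}\le1 .
\end{equation}
Set $\tau_j:=\mu_j/(\mu_j+\lambda_*)$ and
\[
R_*(\ts):=\Exs\nm{T_{\lambda_*}y-\ts}^2
=\sum_{j=1}^d(1-\tau_j)^2(\ts_j)^2+\sigma^2\sum_{j=1}^d\tau_j^2 .
\]

\begin{theorem}[Pointwise risk]\label{thm:risk}
For every ellipse, every $\ts\in\El$ and every $\sigma>0$:
\begin{enumerate}[(a)]
\item We have $\Exs\nm{\that-T_{\lambda_*}y}^2\le24\sigma^2\tau_1^2$, and hence
$\big|\sqrt{R(\ts)}-\sqrt{R_*(\ts)}\big|\le5\sigma\tau_1$.
\item We have $c\,R_*(\ts)\le R(\ts)\le36\,R_*(\ts)$ for a universal constant
$c>0$.
\end{enumerate}
\end{theorem}
\noindent See Appendix~\ref{app:risk} for the proof.

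The idea of replacing the random Lagrange multiplier by a deterministic one
appears in Shang~\cite{Sha26}, with a slightly different calibration. His
Theorem~2 gives the order of the risk when it exceeds a large multiple of
$\sigma^2$. Part~(a) shows that $R/R_*\to1$ whenever
$R_*/(\sigma\tau_1)^2\to\infty$, and part~(b) covers all regimes. The regime of
small risk is not trivial. For instance, if $\sigma=\mu_1=1$ and
$\mu_2=\dots=\mu_d=d^{-1/2}$, then at $\ts=0$ we find
$\lambda_*\asymp d^{1/4}$ and $R(0)\asymp d^{-1/2}$. This is far below both the
noise variance and the squared diameter.

\subsection{Adaptive estimation rates}

Let $\mu_j=j^{-2\alpha}$ with $\alpha>1/2$ fixed, and let $\sigma\to0$ with
$d\ge\sigma^{-2}$. Put $\nu:=1/(2\alpha)$ and
$\kappa:=\pi\nu^2/\sin(\pi\nu)$. When $\lambda\to0$ and
$d\lambda^{\nu}\to\infty$, comparison with integrals gives
\[
\sum_j\frac{\mu_j}{(\mu_j+\lambda)^2}\sim\kappa\lambda^{-1-\nu},
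\qquad
\sum_j\frac{\mu_j^2}{(\mu_j+\lambda)^2}\sim(2\alpha-1)\kappa\lambda^{-\nu}.
\]
At $\ts=0$, condition~\eqref{eq:calib} yields
$\lambda_*^{1+\nu}\sim\kappa\sigma^2$, and $R_*\sim(2\alpha-1)\lambda_*$. At the
boundary point $\ts=e_1$, it yields $2\lambda_*^{2+\nu}\sim\kappa\sigma^2$, and
$R_*\sim\lambda_*^2+2(2\alpha-1)\lambda_*^2$. In both cases
$R_*/\sigma^2\to\infty$, so Theorem~\ref{thm:risk}(a) gives
\[
R(0)\sim(2\alpha-1)\,(\kappa\sigma^2)^{\frac{2\alpha}{2\alpha+1}},
\qquad
R(e_1)\sim(4\alpha-1)\Big(\frac{\kappa\sigma^2}{2}\Big)^{\frac{4\alpha}{4\alpha+1}} .
\]
Both exponents were identified in~\cite{WFW20}, where the second was derived for
points moved slightly inside the ellipse and observed numerically at $e_1$.

\subsection{Minimax risk bounds}

With $\mu_{d+1}:=0$, let
\[
\mm:=\min_{0\le k\le d}\{k\sigma^2+\mu_{k+1}\},
\]
and let $k_0$ be any minimizer. This is the best worst-case risk of a truncated
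series estimator. By Donoho, Liu and MacGibbon~\cite{DLM90}, the minimax risk
over $\El$ lies between $\mm/4.44$ and $\mm$. Define
\[
\ell^2:=\sigma^2\sum_{j>k_0}\mu_j,
\qquad
\bb:=\max_{1\le j\le d}\,\min\big\{\mu_j,\;(\ell^4/\mu_j)^{1/3}\big\}.
\]

\begin{theorem}[Worst-case risk]\label{thm:worst}
For every ellipse and every $\sigma>0$,
\[
\sup_{\ts\in\El}R(\ts)\;\asymp\;\mm+\bb .
\]
Moreover $R(0)\lesssim\mm$, and if $\bb>4\mm$, then $R(\ts)\asymp\bb$ at some
vertex $\ts=\sqrt{\mu_j}\,e_j$.
\end{theorem}
\noindent See Appendix~\ref{app:worst} for the proof.

It follows that the LSE is minimax rate-optimal over a family of problems
$(\El,\sigma)$ if and only if there is a constant $C$ such that, in each of
these problems,
\[
\text{no $\mu_j$ satisfies}\quad C\mm<\mu_j<\frac{\ell^4}{(C\mm)^3}.
\]
When optimality fails, the center is not the hardest point for the LSE, in
contrast with the regular case treated in~\cite{WFW20}.

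In Example~\ref{ex:spike} with $\sigma=1$ and $d\ge2$, we have $\mm=2$ and may
take $\ell^2=d-1$. The worst-case risk of the LSE is therefore of order
$1+\min\{\mu_1,(d^2/\mu_1)^{1/3}\}$. It is rate-optimal exactly when
$\mu_1\lesssim1$ or $\mu_1\gtrsim d^2$. The choice $\mu_1=\sqrt d$ is Zhang's
example~\cite{Zha13}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs}\label{sec:proofs}

Let $M:=\diag(1/\mu_1,\dots,1/\mu_d)$. For $x\in\R^d$, write
\[
a:=x-\ts,\qquad s_1:=1-\en{x}^2,\qquad s_2:=\delta^2-\nm{a}^2,
\]
leaving the dependence on $x$ implicit. Then $a+v\in K$ if and only if
\begin{equation}\label{eq:two}
2\ip{Mx}{v}+\en{v}^2\le s_1
\qquad\text{and}\qquad
2\ip{a}{v}+\nm{v}^2\le s_2 .
\end{equation}
The first inequality alone says that $a+v\in\El-\ts$. We call $x$
\emph{aligned} if $s_1,s_2\ge0$ and there is a unit vector $u$ with
\[
a=\nm{a}\,u\qquad\text{and}\qquad Mx=-\nm{Mx}\,u .
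\]
At such a point, both linear terms in~\eqref{eq:two} vanish on the hyperplane
$u^\perp$. A point of this kind also underlies the packing construction
in~\cite{WW17,WFW20}. We will use three different aligned points. We use
repeatedly that $\El-\ts$ is convex and contains the origin.

\subsection{Proof of Proposition~\ref{prop:kol}}\label{sec:pfkol}

\begin{lemma}\label{lem:kol}
If $x$ is aligned and $s_1>0$, then for $k=0,\dots,d-1$,
\[
\KW_k(K)^2\ge\min\{s_1\mu_{k+1},\,s_2\}
\qquad\text{and}\qquad
\KW_k(K)^2\ge\Big(\frac1{s_1\mu_{k+1}}+\frac1{\delta^2}\Big)^{-1}.
\]
\end{lemma}

\begin{proof}
Put $b:=\sqrt{s_1\mu_{k+1}}$. Any subspace $L$ of dimension $d-k$ contains a
unit vector $n\in\spn\{e_1,\dots,e_{k+1}\}$, and we may choose its sign so that
$\ip nu\ge0$. Then $\en{bn}^2\le s_1$ and $\ip{Mx}{bn}\le0$. Hence
$z:=a+bn\in\El-\ts$, and so $\min\{1,\delta/\nm z\}\,z\in K$. The number
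$p:=\ip zn$ satisfies $p\ge b$ and $\nm z^2\le p^2+\nm a^2$. Therefore
\[
h_K(n)^2\ge\min\Big\{p^2,\frac{\delta^2p^2}{p^2+\nm a^2}\Big\}
\ge\min\Big\{b^2,\frac{\delta^2b^2}{b^2+\nm a^2}\Big\}.
\]
The last expression equals $b^2$ if $b^2\le s_2$, and is at least $s_2$
otherwise. Since $\nm a\le\delta$, it is also at least
$\delta^2b^2/(b^2+\delta^2)$. Both claims follow from~\eqref{eq:dual}.
\end{proof}

Now let $x$ be the minimizer in~\eqref{eq:rho}, so that $s_1=\rho^2$. If
$\nm{\ts}\le\delta$, then $x=0$. Otherwise $\nm a=\delta$, and $Mx$ is a
negative multiple of $a$ by the Lagrange condition. In both cases $x$ is
aligned, and the second bound in Lemma~\ref{lem:kol} gives the lower bound in
the proposition.

Optimality of $x$ implies that $\ip{Mx}{v}\ge0$ whenever $\nm{a+v}\le\delta$.
By~\eqref{eq:two} and the fact that $0\in K$,
\begin{equation}\label{eq:cap}
K\subset a+\rho\El
\qquad\text{and}\qquad
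\en a\le\rho .
\end{equation}
Thus $K\subset2\rho\El\cap\Ball(\delta)$. Projecting onto the first $k$
coordinates gives the upper bound. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pfmain}

\subsubsection{Upper bound}

Let $x$ maximize $s_1s_2$ over $\ts+K$. This is the analytic center used in
interior-point methods~\cite{BV04}. Since $K$ has non-empty interior, we have
$s_1,s_2>0$, and the first-order condition reads $Mx/s_1+a/s_2=0$. In
particular $x$ is aligned. Divide the two inequalities in~\eqref{eq:two} by
$s_1$ and $s_2$ and add them. The linear terms cancel, so that
\[
a+v\in K\quad\Longrightarrow\quad
\sum_{j=1}^dv_j^2\Big(\frac1{s_1\mu_j}+\frac1{s_2}\Big)\le2 .
\]
Hence $K$ lies in a translate of an ellipse whose $j$th squared semi-axis is at
most $2\min\{s_1\mu_j,s_2\}$. By Lemma~\ref{lem:kol}, this is at most
$2\KW_{j-1}(K)^2$. The bound~\eqref{eq:ellwidth} gives
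$\GW(K)\le\sqrt2\,\KS(K)$.

\subsubsection{Lower bound}

We need a lower bound for the width of the convex hull of a segment and an
orthogonal ellipse.

\begin{lemma}\label{lem:gauss}
For independent standard Gaussians $g_0,\dots,g_m$ and scalars
$\beta_0,\dots,\beta_m\ge0$,
\[
\Exs\max\Big\{\beta_0|g_0|,\Big(\sum_{j=1}^m\beta_j^2g_j^2\Big)^{1/2}\Big\}
\ge\sqrt{\frac2\pi}\,\Big(\sum_{j=0}^m\beta_j^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\beta^2:=\sum_{j\ge1}\beta_j^2$. The case $\beta=0$ is immediate, so assume
$\beta>0$. The function $\psi(t):=\Exs\max\{\beta_0|g_0|,\sqrt t\}$ has
derivative $\Prob[\beta_0|g_0|\le\sqrt t]/(2\sqrt t)$. This is non-increasing,
because the density of $|g_0|$ is non-increasing. So $\psi$ is concave, and
\[
\Exs\,\psi\Big(\sum_{j\ge1}\beta_j^2g_j^2\Big)
\ge\sum_{j\ge1}\frac{\beta_j^2}{\beta^2}\,\Exs\,\psi(\beta^2g_j^2)
=\Exs\max\{\beta_0|g_0|,\beta|g_1|\}.
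\]
Since $\max\{|p|,|q|\}=\frac12(|p+q|+|p-q|)$, the right-hand side equals
$\sqrt{2/\pi}\,(\beta_0^2+\beta^2)^{1/2}$.
\end{proof}

\paragraph{Case I: $\delta\ge2\nm{\ts}$.}
Let $\mathcal F$ be the centered ellipse with semi-axes
$\beta_j:=\min\{\delta/2,\sqrt{\mu_j}\}$ along the coordinate directions. Then
$\mathcal F\subset\El\cap\Ball(\delta/2)$, and so $\mathcal F-\ts\subset K$. By
Proposition~\ref{prop:kol}, $\beta_j\ge\KW_{j-1}(K)/2$. Lemma~\ref{lem:gauss}
with $\beta_0=0$ gives
$\GW(K)\ge\GW(\mathcal F)\ge\KS(K)/\sqrt{2\pi}$.

\paragraph{Case II: $\delta<2\nm{\ts}$.}
Let $x$ be the minimizer in~\eqref{eq:rho}. Then
$\nm a=\min\{\delta,\nm{\ts}\}>0$ and $u=a/\nm a$. We first note that
\begin{equation}\label{eq:segment}
\delta u\in K .
\end{equation}
Indeed, if $\delta\le\nm{\ts}$, then $\delta u=a$. Otherwise $a=-\ts$, and
$\ts+\delta u=(1-\delta/\nm{\ts})\ts$ lies in $\El$ because
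$\delta<2\nm{\ts}$.

Put $A:=M/\rho^2$ and $\|v\|_A^2:=\ip{Av}{v}$, and let $P$ be the orthogonal
projection onto $u^\perp$. Choose an orthonormal basis $f_1,\dots,f_{d-1}$ of
$u^\perp$ such that $PAf_j=b_j^{-2}f_j$, with $b_1\ge\dots\ge b_{d-1}>0$. Define
\[
\beta_j:=\big(b_j^{-2}+\delta^{-2}\big)^{-1/2},
\qquad
\mathcal F:=\Big\{\sum_jz_jf_j\;\Big|\;\sum_jz_j^2/\beta_j^2\le1\Big\}.
\]
We claim that
\begin{equation}\label{eq:claims}
\text{(i)}\;\;\mathcal F\subset PK,
\qquad\qquad
\text{(ii)}\;\;\KW_k(K)\le2\beta_k\quad\text{for }k=1,\dots,d-1 .
\end{equation}

Assume these claims for now, and consider the seminorm
$\omega(v):=h_K(v)+h_K(-v)$. We have $2\GW(K)=\Exs\,\omega(w)$. Write
$w=g_0u+w'$ with $w'=\sum_jg_jf_j$. By~\eqref{eq:segment} and claim~(i),
\[
\omega(u)\ge\delta
\qquad\text{and}\qquad
\omega(w')\ge2\Big(\sum_j\beta_j^2g_j^2\Big)^{1/2}.
\]
The triangle inequality gives
\[
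\tfrac12\big(\omega(g_0u+w')+\omega(-g_0u+w')\big)
\ge\max\{|g_0|\,\omega(u),\;\omega(w')\}.
\]
Take expectations, using the symmetry of $g_0$. Lemma~\ref{lem:gauss},
claim~(ii) and the bound $\KW_0(K)\le\delta$ yield
\[
2\GW(K)\ge\sqrt{\frac2\pi}\,\Big(\delta^2+4\sum_{j=1}^{d-1}\beta_j^2\Big)^{1/2}
\ge\sqrt{\frac2\pi}\;\KS(K),
\]
which is the lower bound in~\eqref{eq:main}.

\paragraph{Proof of claim~\eqref{eq:claims}(i):}
Let $z\in\mathcal F$ be non-zero, and put
$\gamma:=(1-\nm z^2/\delta^2)^{1/2}$. Membership in $\mathcal F$ means that
$0<\|z\|_A\le\gamma$. Since $z\perp Mx$ and $\en{z/\gamma}^2\le\rho^2=s_1$, we
have $a+z/\gamma\in\El-\ts$. As $\gamma\le1$, also $\gamma a+z\in\El-\ts$.
Furthermore $\nm{\gamma a+z}^2\le\gamma^2\delta^2+\nm z^2=\delta^2$. Thus
$\gamma a+z\in K$, and its image under $P$ is $z$.

\paragraph{Proof of claim~\eqref{eq:claims}(ii):}
If $b_k\ge\delta$, then $2\beta_k\ge\sqrt2\,\delta\ge\KW_k(K)$. Suppose that
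$b_k<\delta$. We apply~\eqref{eq:dual} with the subspace
\[
L:=A\,\spn\{f_k,\dots,f_{d-1}\},
\]
which has dimension $d-k$. By homogeneity it suffices to consider $n=Af$ with
$f\in\spn\{f_k,\dots,f_{d-1}\}$ and $\|f\|_A=1$. Let $t:=|\ip a{Af}|$.
By~\eqref{eq:cap} and the Cauchy--Schwarz inequality for $\|\cdot\|_A$, we have
$t\le1$ and $h_K(n)\le1+t$. On the other hand,
\[
\nm n^2=\nm{PAf}^2+\ip{Af}{u}^2
\ge\frac{\|f\|_A^2}{b_k^2}+\frac{t^2}{\nm a^2}
\ge\frac1{b_k^2}+\frac{t^2}{\delta^2}.
\]
Consequently,
\[
\frac{h_K(n)}{\nm n}\le\frac{1+t}{(b_k^{-2}+t^2\delta^{-2})^{1/2}} .
\]
The derivative of the right-hand side in $t$ has the sign of
$b_k^{-2}-t\delta^{-2}$, which is positive on $[0,1]$. Its value at $t=1$ is
$2\beta_k$, as required.

\subsubsection{Optimality of the constants}\label{sec:sharp}

For the lower constant, take $d=1$ and $\mu_1=\ts=\delta=1$. Then $K=[-1,0]$, so
$\KS(K)=1$ and $\GW(K)=1/\sqrt{2\pi}$.

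For the upper constant, take $\ts=0$, $\delta=1$ and $d=m+m^2$. Let $\mu_j=m$
for $j\le m$ and $\mu_j=1/m$ otherwise. Since
$\KW_k(K)\le\min\{1,\sqrt{\mu_{k+1}}\}$, we have $\KS(K)^2\le2m$. Writing $B^n$
for the unit ball of $\R^n$, one checks from the two constraints that
\[
K\supset\sqrt{1-1/m}\;\big(B^m\times m^{-1/2}B^{m^2}\big).
\]
As $\GW(B^n)\sim\sqrt n$, it follows that $\GW(K)\ge(2-o(1))\sqrt m$. Hence
$\GW(K)/\KS(K)\to\sqrt2$ as $m\to\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:exact}}\label{sec:pfexact}

For $\lambda\ge0$, take $x=T_\lambda\ts$. Then $a=-\lambda Mx$, and a direct
computation gives $s_2+\lambda s_1=r(\lambda)$.

\paragraph{Upper bound:}
Add $\lambda$ times the first inequality in~\eqref{eq:two} to the second. This
shows that $a+v\in K$ implies $\sum_j(1+\lambda/\mu_j)v_j^2\le r(\lambda)$.
By~\eqref{eq:ellwidth}, $\GW(K)^2\le r(\lambda)N(\lambda)$ for every
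$\lambda\ge0$.

\paragraph{Lower bound:}
We first find an aligned point $x$ and a positive diagonal matrix
$D=\diag(D_j)$ such that
\begin{equation}\label{eq:D}
\tr D\ge\VV,\qquad\sum_jD_j^2/\mu_j\le s_1,\qquad\sum_jD_j^2\le s_2 .
\end{equation}
With $x=T_\lambda\ts$, let $D:=\sqrt{r(\lambda)/N(\lambda)}\;T_\lambda$, so that
$\tr D=\sqrt{r(\lambda)N(\lambda)}\ge\VV$. Define the continuous functions
\[
p(\lambda):=s_1-\sum_jD_j^2/\mu_j,\qquad q(\lambda):=s_2-\sum_jD_j^2 .
\]
Since $\sum_j(1+\lambda/\mu_j)D_j^2=r(\lambda)$, we have
$q(\lambda)+\lambda p(\lambda)=0$. If $p(0)\ge0$, take $\lambda=0$. If $p$ has
a zero, take $\lambda$ to be that zero. In the remaining case, $p<0$ and
$q\ge0$ everywhere, and we let $\lambda\to\infty$. Then $x\to0$,
$D_j\to\mu_j/(\sum_i\mu_i)^{1/2}$ and $p\to0$, so the limits
satisfy~\eqref{eq:D}. In each case $x$ is aligned; let $u$ be the associated
unit vector.

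Let $H:=(Du)^\perp$, and let $w'$ be the projection of $w$ onto $H$. Define
\[
C_1:=\{\xi\in H\mid\en{D\xi}^2\le s_1\},
\qquad
C_2:=\{\xi\in H\mid\nm{D\xi}^2\le s_2\}.
\]
If $\xi\in C_1\cap C_2$, then $D\xi\perp u$, and so $a+D\xi\in K$
by~\eqref{eq:two}. The covariance of $w'$ is dominated by the identity, so
\eqref{eq:D} gives $\Exs\en{Dw'}^2\le s_1$ and $\Exs\nm{Dw'}^2\le s_2$. By (G2)
and (G3), applied in $H$,
\[
\Prob[w'\in C_1\cap C_2]\ge\tfrac14\ge\Prob[g\le-0.7].
\]
Let $\xi$ be the point of $C_1\cap C_2$ nearest to $w'$. Applying (G1) to the
distance from $C_1\cap C_2$ gives $\Exs\nm{w'-\xi}^2\le\Exs(g+0.7)^2=1.49$. Hence
$\Exs\nm{w-\xi}^2\le1+1.49\le4$. By the Cauchy--Schwarz inequality,
\[
\GW(K)\ge\Exs\ip w{a+D\xi}
=\tr D-\Exs\ip{Dw}{w-\xi}
\ge\VV-2\Big(\sum_jD_j^2\Big)^{1/2}.
\]
Finally, \eqref{eq:D} implies that
$\sum_jD_j^2\le\min\{s_2,\mu_1s_1\}\le\min\{\delta^2,\mu_1\}$. \qed

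%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}

For ellipses, the localized Gaussian width is equivalent to the $\ell_2$-norm
of the localized Kolmogorov widths at every point and every scale, and the
range of their ratio has endpoints $1/\sqrt{2\pi}$ and $\sqrt2$. Up to
constants, the location of $\ts$ matters only through the clearance $\rho$. The
regularity condition of~\cite{WFW20} serves to make the first $k_*$ terms
dominate the sum. Without it, the short axes can contribute most of the width,
and Theorem~\ref{thm:worst} says when they cause least squares to lose minimax
optimality.

Theorem~\ref{thm:main} does not extend to all convex bodies. For the unit
$\ell_1$-ball we have $\KW_k^2=1-k/d$ (see~\cite{Pin85}), so $\KS$ has order
$\sqrt d$, whereas the Gaussian width has order $\sqrt{\log d}$. It would be
interesting to know which other constraint sets satisfy a dimension-free
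version of~\eqref{eq:main}. We have not tried to optimize the constants in
Theorems~\ref{thm:exact}--\ref{thm:worst}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\section{Proof of Theorem~\ref{thm:risk}}\label{app:risk}

By the Lagrange condition, $\that=T_{\lhat}\,y$, where $\lhat=\lhat(y)$ is the
smallest $\lambda\ge0$ with $\en{T_\lambda y}\le1$.

\subsection{Two auxiliary lemmas}

\begin{lemma}\label{lem:lip}
The function $y\mapsto\lhat(y)$ is $\sqrt{\mu_1}$-Lipschitz.
\end{lemma}

\begin{proof}
The function is continuous and vanishes on $\El$. Outside $\El$, it is the
positive solution of $\sum_jp_j=1$, where $p_j:=\mu_jy_j^2/(\mu_j+\lhat)^2$. Put
$m:=\sum_jp_j/(\mu_j+\lhat)$, so that $m\ge1/(\mu_1+\lhat)$. Implicit
differentiation gives
\[
\nm{\nabla\lhat}^2=\frac1{m^2}\sum_j\frac{p_j\mu_j}{(\mu_j+\lhat)^2}
\le\frac1m\cdot\frac{\mu_1}{\mu_1+\lhat}\le\mu_1 .\qedhere
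\]
\end{proof}

\begin{lemma}\label{lem:cross}
Each of the events $\{\lhat\le\lambda_*\}$ and $\{\lhat\ge\lambda_*\}$ has
probability at least $1/60$. Moreover, let $F:\R^d\to\R$ be $1$-Lipschitz, with
$F\le0$ on $\{\lhat\le\lambda_*\}$ and $F\ge0$ on $\{\lhat\ge\lambda_*\}$. Then
$\Exs F(y)^2\le6\sigma^2$.
\end{lemma}

\begin{proof}
We use the fourth moment method~\cite{Ber97}. Let $Q:=\en{T_{\lambda_*}y}^2$.
The variable $Z:=Q-\Exs Q$ has the form
$\sum_j\{\alpha_j(w_j^2-1)+\gamma_jw_j\}$ with $\alpha_j>0$. Its variance is
$v:=\sum_j(2\alpha_j^2+\gamma_j^2)$, and its fourth cumulant is
$48\sum_j(\alpha_j^4+\alpha_j^2\gamma_j^2)\le12v^2$. Thus $\Exs Z^4\le15v^2$,
and H\"older's inequality gives $(\Exs|Z|)^2\ge v^3/\Exs Z^4\ge v/15$. Since
$\Exs Z_+=\frac12\Exs|Z|$, the Cauchy--Schwarz inequality yields
\[
\Prob[Z>0]\ge(\Exs Z_+)^2/v\ge1/60 .
\]
The same bound holds for $\Prob[Z<0]$.

If $Z<0$, then $Q<1$, and so $\lhat\le\lambda_*$. If $\lambda_*>0$, then
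$\Exs Q=1$, and $Z>0$ implies $\lhat>\lambda_*$. If $\lambda_*=0$, then
$\lhat\ge\lambda_*$ always. This proves the first claim.

Since $\Prob[g\le-2.2]<1/60$, we may apply (G1) to $\pm F(\ts+\sigma w)/\sigma$.
We obtain $|\Exs F(y)|\le\sigma\,\Exs(g+2.2)_+\le2.21\sigma$ and
$\operatorname{var}F(y)\le\sigma^2$. The second claim follows.
\end{proof}

\subsection{Proof of part (a)}

The difference $\Delta(y):=\that-T_{\lambda_*}y$ has coordinates
\begin{equation}\label{eq:Delta}
\Delta_j=\frac{\lambda_*-\lhat}{\mu_j+\lambda_*}\;\that_j .
\end{equation}

Suppose first that $\lambda_*\le\mu_1$, so that $\tau_1\ge1/2$. Projection onto
a convex set is firmly non-expansive, which means that $y\mapsto\that-y/2$ is
$\frac12$-Lipschitz. The matrix $T_{\lambda_*}-I/2$ has norm at most $\frac12$.
Hence $\Delta$ is $1$-Lipschitz. By~\eqref{eq:Delta}, it vanishes wherever
$\lhat=\lambda_*$. A segment on which $\lhat-\lambda_*$ changes sign contains
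such a point, so $F:=\sign(\lhat-\lambda_*)\nm\Delta$ is also $1$-Lipschitz.
Lemma~\ref{lem:cross} gives
$\Exs\nm\Delta^2\le6\sigma^2\le24\sigma^2\tau_1^2$.

Now suppose that $\lambda_*>\mu_1$. The function
$\mu\mapsto\sqrt\mu/(\mu+\lambda_*)$ is increasing on $[0,\mu_1]$, and
$\en{\that}\le1$. So~\eqref{eq:Delta} gives
\[
\nm\Delta\le|\lhat-\lambda_*|\,\frac{\sqrt{\mu_1}}{\mu_1+\lambda_*}
=\tau_1\,\frac{|\lhat-\lambda_*|}{\sqrt{\mu_1}} .
\]
By Lemma~\ref{lem:lip}, we may apply Lemma~\ref{lem:cross} to
$F:=(\lhat-\lambda_*)/\sqrt{\mu_1}$. It gives
$\Exs\nm\Delta^2\le6\sigma^2\tau_1^2$.

The bound on the risk follows from the triangle inequality in $L^2$.

\subsection{Proof of part (b)}

Since $R_*\ge\sigma^2\tau_1^2$, part~(a) gives $\sqrt R\le6\sqrt{R_*}$. For the
other direction, by part~(a) it suffices to show that
$R\gtrsim\sigma^2\tau_1^2$. By symmetry, assume that $\ts_1\ge0$.

Suppose that $\ts_1\le\sigma\tau_1/200$. The density of $y_1$ is at most
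$1/(\sigma\sqrt{2\pi})$, so $\Prob[|y_1|\le\sigma/100]\le1/120$. By
Lemma~\ref{lem:cross}, with probability at least $1/120$ we have both
$\lhat\le\lambda_*$ and $|y_1|>\sigma/100$. On this event
$|\that_1|\ge\sigma\tau_1/100$, and hence
$|\that_1-\ts_1|\ge\sigma\tau_1/200$.

Suppose instead that $\ts_1>\sigma\tau_1/200$. We always have
$\that_1\le\max\{y_1,0\}$. On the event $\{w_1\le-1\}$, which has probability
greater than $1/120$, it follows that
$\ts_1-\that_1\ge\min\{\sigma,\ts_1\}\ge\sigma\tau_1/200$.

In both cases $R\ge(\sigma\tau_1/200)^2/120$. \qed

\section{Proof of Theorem~\ref{thm:worst}}\label{app:worst}

By Theorem~\ref{thm:risk}(b), we may work with $R_*$ in place of $R$. Write
$\lambda=\lambda_*$, $p_j:=(\ts_j)^2/\mu_j$ and
$h:=\sigma^2\sum_j\mu_j/(\mu_j+\lambda)^2$. Then $\sum_jp_j\le1$, and the
definition of $\lambda_*$ gives
\begin{equation}\label{eq:cal2}
\sum_jp_j\tau_j^2+h\le1,\qquad\text{with equality if }\lambda>0 .
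\end{equation}

\paragraph{Upper bound:}
The variance term of $R_*$ satisfies
\[
\sigma^2\sum_j\tau_j^2\le k_0\sigma^2+\mu_{k_0+1}h\le\mm .
\]
In particular $R_*(0)\le\mm$. The bias term is $\sum_jp_j\mu_j(1-\tau_j)^2$. It
vanishes if $\lambda=0$, so assume that $\lambda>0$. The indices with
$\mu_j\le\bb$ contribute at most $\bb$. Let $J$ be the contribution of the
other indices. If there are any, let $\bar\mu$ be the smallest $\mu_j$
exceeding $\bb$. The definition of $\bb$ forces
$(\ell^4/\bar\mu)^{1/3}\le\bb$.

We bound $J$ in two ways. Since $1-\tau_j\le\lambda/\mu_j$, we have
$J\le\lambda^2/\bar\mu$. Since $\mu_j(1-\tau_j)\le\lambda$ and
$1-\tau_j\le1-\tau_j^2$, equation~\eqref{eq:cal2} gives
\[
J\le\lambda\sum_jp_j(1-\tau_j^2)\le\lambda h
\le\frac{k_0\sigma^2}{4}+\frac{\ell^2}{\lambda}.
\]
The last step uses $\lambda\mu_j/(\mu_j+\lambda)^2\le1/4$ for $j\le k_0$, and
$\lambda\mu_j/(\mu_j+\lambda)^2\le\mu_j/\lambda$ for $j>k_0$. Combining the two
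bounds, and bounding a minimum by a weighted geometric mean, we obtain
\[
J\le\frac\mm4+\min\Big\{\frac{\lambda^2}{\bar\mu},\frac{\ell^2}\lambda\Big\}
\le\frac\mm4+\Big(\frac{\lambda^2}{\bar\mu}\Big)^{1/3}\Big(\frac{\ell^2}{\lambda}\Big)^{2/3}
\le\frac\mm4+\bb .
\]
Therefore $R_*(\ts)\le\frac54\mm+2\bb$ for all $\ts\in\El$.

\paragraph{Lower bound:}
The worst-case risk of the LSE is at least the minimax risk, and hence at least
$\mm/4.44$. It remains to treat the case $\bb>4\mm$. Let $j$ attain the maximum
defining $\bb$, and take $\ts=\sqrt{\mu_j}\,e_j$. We show that the bias
$\mu_j\lambda^2/(\mu_j+\lambda)^2$ is at least $\bb/16$.

If $\lambda\ge\mu_j$, the bias is at least $\mu_j/4\ge\bb/4$. Suppose that
$\lambda<\mu_j$, so that the bias is at least $\lambda^2/(4\mu_j)$. Since
$\en{\ts}=1$, we have $\lambda>0$. Using~\eqref{eq:cal2} and the fact that
$\mu_i\le\mm$ for $i>k_0$, we find
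\[
\frac{2\lambda}{\mu_j}\ge1-\tau_j^2=h\ge\frac{\ell^2}{(\lambda+\mm)^2},
\qquad\text{that is,}\qquad
2\lambda(\lambda+\mm)^2\ge\ell^2\mu_j .
\]
From $\bb\le\mu_j$ and $\bb^3\le\ell^4/\mu_j$ we get
$\ell^2\mu_j\ge\bb^3>64\mm^3$. This forces $\lambda>\mm$, and then
$8\lambda^3\ge\ell^2\mu_j$. Hence the bias is at least
\[
\frac{(\ell^2\mu_j)^{2/3}}{16\mu_j}
=\frac1{16}\Big(\frac{\ell^4}{\mu_j}\Big)^{1/3}\ge\frac{\bb}{16},
\]
which completes the proof. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
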